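\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\R{{\bf R}}\def\F{{\bf F}}
\def\Lm{\Lambda}\def\th{\theta}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Closed geodesics on bumpy Finsler spheres\\ and the range of Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anosov conjectured that every Finsler $S^n$ has at least $2\fl{\frac{n+1}2}$ prime closed geodesics. For odd $n$ we prove that a bumpy metric with no closed geodesic of Morse index zero has at least $\min\{n+1,\frac{n+9}2\}$ of them. This gives the conjectured number for such metrics on $S^5$ and $S^7$. We also show that index iteration and the Morse inequalities cannot prove the conjecture in general. In every dimension there are five non-degenerate index sequences satisfying all the Morse inequalities of $S^n$, and for odd $n\ge9$ there are $\frac{n+9}2$ such sequences with positive indices.
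\end{abstract}
\maketitle

\section{Introduction and main results}

Let $c:S^1=\R/\Z\to M$ be a closed geodesic of a Finsler manifold $(M,F)$. Its iterates are $c^k(t)=c(kt)$, and $c$ is {\it prime} if it is not a $k$-th iterate with $k\ge2$. Prime closed geodesics are counted up to shifts of the parameter. We write $L(c)$ for the length and $i(c)$ for the Morse index. The metric is {\it bumpy} if no closed geodesic, prime or iterated, has $1$ as an eigenvalue of its linearized Poincar\'e map.

In 1973 Katok \cite{Kat} found bumpy metrics on $S^n$ with only $2\fl{\frac{n+1}2}$ prime closed geodesics (cf.\ \cite{Zil}), and Anosov \cite{Ano} conjectured that no Finsler metric has fewer. Bangert and Long \cite{BaL} proved this for $n=2$. Duan and Long \cite{DuL} and Rademacher \cite{Rad3} obtained two closed geodesics on every bumpy $S^n$. Duan, Long and Wang \cite{DLW} proved the conjecture for bumpy metrics whose closed geodesics all satisfy $i(c)\ge1$ when $n$ is even, or $i(c)\ge2$ when $n$ is odd.

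For odd $n$, Duan and Qi \cite{DuQ} weakened the hypothesis to $i(c)\ge1$ when $n=3$, and expressed the hope that their method would work in higher dimensions. They also recorded the conjecture of Duan, Long and Zeng that index zero never occurs when there are only finitely many prime closed geodesics. Under the hypothesis $i(c)\ge1$, Liu and Qi \cite{LiQ} recently obtained $\frac{n+5}2$ closed geodesics for odd $n$. This reaches Anosov's number only for $n=3$. Our first result reaches it in two further dimensions.

\medskip
{\bf Theorem 1.1.} {\it Let $n\ge3$ be odd, and let $F$ be a bumpy Finsler metric on $S^n$ all of whose prime closed geodesics have nonzero Morse index. Then $F$ has at least $\min\{n+1,\frac{n+9}2\}$ prime closed geodesics. In particular it has at least six if $n=5$ and at least eight if $n=7$.}
\medskip

Together with \cite{DLW}, this shows that the Duan--Long--Zeng conjecture implies Anosov's conjecture for bumpy metrics in all dimensions $n\le8$.

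Our second result explains why the bound changes at $n=9$, and why the hypothesis on the index is hard to remove. By Long's iteration formula \cite[Chapter 8]{Lon1}, the sequence $i(k)=i(c^k)$ of a closed geodesic on a bumpy $S^n$ has the form
\begin{equation}\label{it}
i(k)=k\lambda+\sum_{j=1}^d\bigl(2\fl{k\th_j}+1\bigr),\qquad \lambda\in\Z,\quad \th_j\in\R\setminus\Q,
\end{equation}
where $d\le n-1$, and $\lambda$ is even if $d=n-1$. Its mean index is $\mu=\lambda+2\sum_j\th_j$. Bott's formula \cite{Bot} reads $i(k)=\sum_{m=0}^{k-1}I(m/k)$, where
\begin{equation}\label{bott}
I(s)=\lambda+\sum_{j=1}^d{\rm sgn}(\th_j)\,\#\{m\in\Z:|s+m|<|\th_j|\}\ \ge0\quad\text{for }s\in\Q .
\end{equation}
We call any sequence with these properties and $\mu>0$ a {\it formal geodesic}. It is the index sequence of a symplectic path in ${\rm Sp}(2n-2)$ all of whose iterates are non-degenerate. An iterate $k$ is {\it good} if $i(k)\equiv i(1)\bmod2$.

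For a finite family of actual or formal geodesics, let $M_j$ be the number of good iterates of index $j$. Let $b_j$ be the rational $S^1$-equivariant Betti numbers of the free loop space of $S^n$ relative to the constant loops, and define $Q_j$ by
\begin{equation}\label{morse}
M_j=b_j+Q_j+Q_{j-1},\qquad Q_{-1}=0 .
\end{equation}
The Morse inequalities say that $Q_j\ge0$ for all $j$. A family satisfying them is called {\it admissible}. Rademacher's mean index identity and every conclusion drawn from the common index jump theorems and the Morse inequalities hold for all admissible families.

\medskip
{\bf Theorem 1.2.} {\it
{\rm(i)} For every $n\ge3$ there is an admissible family of five formal geodesics, at least one of which has index zero. Moreover, give the $k$-th iterate of each member the length $k\mu/2$. Then the good iterates form a basis of a chain complex over $\Q$, graded by index and filtered by length, which has Betti numbers $b_j$ and whose finite bars have length at most $3/2$.

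{\rm(ii)} For every odd $n\ge9$ there is an admissible family of $\frac{n+9}2$ formal geodesics, all of positive index.}
\medskip

Thus index iteration and the Morse inequalities, even for all sublevel sets, can never give more than five closed geodesics on a general bumpy $S^n$. They cannot prove Anosov's conjecture for $n\ge5$, Long's conjecture \cite{Lon2} that the minimal number tends to infinity with $n$, or the Duan--Long--Zeng conjecture. By (ii), they cannot extend the theorem of \cite{DuQ} to any odd $n\ge9$.

The proof of Theorem 1.1 adds two relations, which hold under its hypotheses when the number of prime closed geodesics is finite:
\begin{itemize}
\item[(A)] $M_j$ has the same value for all odd $j\ge n$.
\item[(B)] If some closed geodesic has index one, there are arbitrarily long intervals in which $Q_j\ge1$ for every odd $j$.
\end{itemize}
Both come from the action of $\Z_p\subset S^1$ for large primes $p$. For odd $n$ the families of Theorem 1.2 satisfy (A) and (B), so Theorem 1.1 is the exact bound that these relations and the Morse inequalities imply.

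The use of Smith theory to count periodic orbits goes back to Shelukhin \cite{She} and \c{C}ineli--Ginzburg--G\"urel \cite{CGG}. Lemma 4.2 below adapts an inequality of Chen--Deng--Zhang \cite[Proposition 2.2]{CDZ}, whose work follows \cite{OAI}. We also rely on the uniform bound for bars due to Shelukhin and Zhang \cite{ShZ}. Relation (B) requires integral coefficients. The families in Theorem 1.2 are built from complementary Beatty sequences.

This paper does not settle Anosov's conjecture. The formal families are not claimed to come from metrics, and Theorem 1.2 does not exclude proofs using loop products, further equivariant structure, or dynamics.

Throughout, $\fl a$, $\ce a$, $\{a\}$ and $\|a\|$ denote the floor, the ceiling, the fractional part and the distance to $\Z$.

\section{Critical modules of closed geodesics and Morse theory}

Let $\Lm$ be the space of $H^1$-loops in $S^n$ with energy $E$. Put $X_t=\{\sqrt{2E}<t\}$ and $X_\infty=\Lm$, and let $X_0$ be the set of constant loops. A number $t>0$ is {\it regular} if it is not the length of a closed geodesic.

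By \cite{Hin} and \cite[\S2]{Rad1}, for $n\ge3$ we have $b_j=e_j+z_j$, where
\begin{equation}\label{betti}
\begin{aligned}
e_j&=1&&\text{if $j\ge n+1$ and $j\equiv n+1\bmod 2$},\\
z_j&=1&&\text{if $j=k(n-1)$, $k\ge1$, and $j\equiv n+1\bmod2$},
\end{aligned}
\end{equation}
and $e_j$, $z_j$ vanish otherwise.

In Sections 2--5 we assume that $n\ge3$ is odd, that $F$ is bumpy with finitely many prime closed geodesics $c_1,\dots,c_r$, and that $i(c_\nu)\ge1$ for all $\nu$. By \eqref{bott}, $i(c_\nu^k)\ge i(c_\nu)\ge1$ and the mean indices $\mu_\nu$ are positive. By \eqref{it},
\begin{equation}\label{dev}
|i(c_\nu^k)-k\mu_\nu|\le n-1 .
\end{equation}
Call $c_\nu$ {\it alternating} if $c_\nu^2$ is not good. Its good iterates are then the odd ones. For the other $c_\nu$ all iterates are good.

Let $X_-\subset X_+$ be sublevel sets just below and just above a critical length. Equivariantly, $X_+$ is obtained from $X_-$ by attaching a disc bundle $S^1\times_{\Z_k}D^{i(c^k)}$ for each iterate $c^k$ of that length. The group $\Z_k$ preserves the orientation of the disc exactly when $c^k$ is good (cf.\ \cite[\S6]{Rad2}). This gives the first part of the following proposition. The second part follows from the exact sequences of the triples $(X_+,X_-,X_0)$.

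\medskip
{\bf Proposition 2.1.} {\it Let $R$ be $\Q$, or $\F_p$ or $\Z_{(p)}$ for an odd prime $p$ dividing none of the multiplicities $k$ at the given level. Then $H^j_{S^1}(X_+,X_-;R)$ is free, with one generator for each good iterate of index $j$ at that level.

The number $Q_j$ is the sum, over all critical levels, of the ranks of the connecting maps $H^j_{S^1}(X_-,X_0;\Q)\to H^{j+1}_{S^1}(X_+,X_-;\Q)$.}
\medskip

Let $u\in H^2(BS^1)$ be the generator, and let $\Delta$ be the operator of degree $-1$ defined by the circle action.

\medskip
{\bf Lemma 2.2.} {\it The group $H^*(\Lm,X_0;\Z)$ is torsion-free, and $\Delta$ is injective in odd degrees. Every even class in $H^*(\Lm,X_0;\F_p)$ lifts to $H^*_{S^1}(\Lm,X_0;\F_p)$.}

\medskip
{\bf Proof.} For odd $n$, the ring $H^*(\Lm;\Z)$ is the tensor product of an exterior algebra on a class $x$ of degree $n$ and a divided power algebra on a class $\bar x$ of degree $n-1$. Rationally, $\Delta$ is the derivation $x\mapsto\bar x\mapsto0$. This gives the first assertion. In the Serre spectral sequence of the Borel construction over $\Z_{(p)}$ we have $d_2=u\Delta$. So $E_3$ lies in even degrees and all even classes survive. Now reduce modulo $p$. \hfill$\square$
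\medskip

We use two further known results. First, by \cite[Theorem B(i)]{ShZ} and the filtered isomorphism between symplectic and loop homology \cite{AbS}, there is a constant $C_0$, {\it independent of the coefficient field}, such that every homology class of $X_t$ vanishing in $\Lm$ already vanishes in $X_{t+C_0}$. Second, by \cite[Theorem 1.1]{HiR}, there is $\bar\alpha>0$ such that the degree of a nonzero class in $H_*(\Lm;\Q)$ differs from $\bar\alpha$ times its critical level by a bounded amount. Since $X_0$ is a retract of $X_t$, both statements also apply relative to $X_0$. Put
$$\mathcal R=\{\mu_\nu/L(c_\nu):1\le\nu\le r\}\cup\{\bar\alpha\}.$$

{\bf Proposition 2.3.} {\it There is a constant $C$ with the following properties for every field $K$ and every regular $t$.

{\rm(i)} The cokernel of the restriction $H^*(\Lm,X_0;K)\to H^*(X_t,X_0;K)$ has total dimension at most $C$. It vanishes in every degree $j$ with $|j-\rho t|>C$ for all $\rho\in\mathcal R$.

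{\rm(ii)} For $K=\Q$, the restriction is zero in degrees $j>\bar\alpha t+C$ and injective in degrees $j<\bar\alpha t-C$.}

\medskip
{\bf Proof.} Take a regular $t'\in(t+C_0,t+C_0+1)$. By duality, a class on $X_t$ which extends to $X_{t'}$ extends to $\Lm$. So the cokernel in degree $j$ embeds in $H^{j+1}(X_{t'},X_t;K)$. Only boundedly many iterates have length in $(t,t')$, and each contributes at most two generators, in degrees $i(c^k)$ and $i(c^k)+1$. Hence \eqref{dev} gives (i). Part (ii) is dual to the theorem of \cite{HiR}. \hfill$\square$

\section{Index iteration and common index jumps}

We need the common index jump theorem of Long and Zhu \cite{LoZ} together with the fact that the jumps occur with bounded gaps. We include the short proof for the bumpy case.

\medskip
{\bf Lemma 3.1.} {\it Fix $J\ge n$ and $\varepsilon>0$. There is a set of positive multiples $N$ of $n-1$, with bounded gaps, for which there are even integers $k_\nu$ with the following properties.

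{\rm(i)} $|k_\nu\mu_\nu-2N|<\varepsilon$ and $|i(c_\nu^{k_\nu})-2N|\le n-1$.

{\rm(ii)} $i(c_\nu^k)<2N$ for $k<k_\nu$, and $i(c_\nu^k)>2N$ for $k>k_\nu$.

{\rm(iii)} Let $h_j$ be the number of non-alternating $c_\nu$ with $i(c_\nu^{k_\nu})=2N+j$. Then
\begin{equation}\label{jump}
M_{2N}=h_0,\qquad M_{2N\pm j}=M_j+h_{\pm j}\quad(1\le j\le J).
\end{equation}
The same formulas hold for any subfamily of the $c_\nu$.}

\medskip
{\bf Proof.} Consider the large multiples $N$ of $n-1$ for which all the numbers $\|N/\mu_\nu\|$ and $\|N\th_{\nu j}/\mu_\nu\|$ are less than a small $\delta$. These are return times of a rotation of a torus, so their gaps are bounded. Let $k_\nu$ be twice the integer nearest to $N/\mu_\nu$. Then $k_\nu\mu_\nu-2N$ and $\|k_\nu\th_{\nu j}\|$ are $O(\delta)$.

Let $m_{\nu j}$ be the integer nearest to $k_\nu\th_{\nu j}$. The integer $k_\nu\lambda_\nu+2\sum_jm_{\nu j}$ is within $O(\delta)$ of $2N$, so it equals $2N$. Given $l_0$, for small $\delta$ formula \eqref{it} therefore gives
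$$i(c_\nu^{k_\nu\pm l})=2N\pm i(c_\nu^l),\qquad 1\le l\le l_0 .$$
Choose $l_0$ so large that, by \eqref{dev}, both $i(c_\nu^l)$ and $|i(c_\nu^{k_\nu\pm l})-2N|$ exceed $J$ for $l>l_0$. Since $k_\nu$ is even, $c_\nu^{k_\nu\pm l}$ is good exactly when $c_\nu^l$ is. All assertions now follow from \eqref{dev} and $i(c_\nu^l)\ge1$. \hfill$\square$

\medskip
{\bf Lemma 3.2.} {\it Let $i(k)$ have the form \eqref{it} with $\mu>0$. Suppose that $i(k)$ is odd for odd $k$, and that every large odd integer equals $i(k)$ for exactly $B$ odd values $k\ge1$. Then $B=1$.}

\medskip
{\bf Proof.} Comparing densities gives $\mu=1/B$. Choose a multiple $m$ of $2B$ such that the closure $T$ of $\{k(\th_1,\dots,\th_d):k\in m\Z\}$ in $(\R/\Z)^d$ is connected. For odd $l\in\Z$ define
$$f_l(x)=l\mu+\sum_j\bigl(1-2\{x_j+l\th_j\}\bigr),\qquad x\in T .$$
For large $k\in m\Z$ we have $i(k+l)=k\mu+f_l(k\th)$, and $k\mu$ is even. Each $x_j$ is a nontrivial character of $T$. So $f_l$ is continuous outside finitely many cosets of codimension one, the {\it walls} of $f_l$. By density it is odd-valued and locally constant there. Also by density, away from the walls each odd integer equals $f_l(x)$ for exactly $B$ odd $l$. Only finitely many $l$ can contribute to a given value.

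Functions $f_l$ and $f_{l'}$ with $l\ne l'$ have no common wall. Indeed, suppose that $x_j+l\th_j=0$ and $x_{j'}+l'\th_{j'}=0$ hold on a common wall. Then $ax_j=bx_{j'}$ on $T$ for some nonzero integers $a,b$, so $a\th_j-b\th_{j'}\in\Q$. Evaluating on the wall gives $al\th_j-bl'\th_{j'}\in\Z$. Hence $a(l-l')\th_j\in\Q$, and $l=l'$.

Crossing a wall at a generic point can therefore change only one $f_l$. Since the multiplicity of each value is constant, it changes none. Thus $f_1$ is almost everywhere equal to an integer constant. Its average over $T$ is $\mu=1/B$, so $B=1$. \hfill$\square$

\section{Two relations from the $\Z_p$-symmetry}

Let $p$ be an odd prime. For $t$ regular or $t=\infty$ put
$$A_t=H^*_{S^1}(X_t,X_0;\F_p),\qquad B_t=H^*(X_t,X_0;\F_p).$$
The $p$-th iteration identifies $X_t$ with the fixed set of $\Z_p$ in $X_{pt}$. If $pt$ is regular, so is $t$. An interval is {\it $p$-free} if it contains the length of no iterate $c_\nu^k$ with $p\mid k$. If $[s,s']$ is $p$-free with regular endpoints, then $H^*_{S^1}(X_{s'},X_s;\F_p)$ is $u$-torsion by Proposition 2.1.

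\medskip
{\bf Lemma 4.1.} (cf.\ \cite[\S\S2.2--2.3]{CDZ}) {\it Let $pt$ be regular. With coefficients in $\Z_{(p)}$ or $\F_p$, restriction from $(X_{pt},X_0)$ to its $\Z_p$-fixed set is an isomorphism in $S^1$-equivariant cohomology after inverting $u$. In particular
$$A_{pt}[u^{-1}]\cong B_t[u,u^{-1}],$$
and the image of $A_\infty^{\rm even}$ lies in $V_t[u,u^{-1}]$, where $V_t$ is the image of $B^{\rm even}_\infty$ in $B_t$.}

\medskip
{\bf Proof.} Argue one critical level at a time. An iterate with $p\nmid k$ contributes nothing after inverting $u$. If $p\mid k$, the complement of the $\Z_p$-fixed part of the negative space is a complex representation whose weights are prime to $p$. Its Euler class is a unit times a power of $u$. This proves the first assertion.

For any $S^1$-pair $Y$, the Leray--Hirsch theorem gives $H^*_{\Z_p}(Y;\F_p)=H^*_{S^1}(Y;\F_p)\otimes\Lambda[s]$, where $s$ generates $H^1(B\Z_p;\F_p)$. If $\Z_p$ acts trivially on $Y$, dividing by $s$ gives a natural isomorphism $H^*_{S^1}(Y;\F_p)\cong H^*(Y;\F_p)[u]$. Apply this to the fixed sets in $X_{pt}$ and in $\Lm$. \hfill$\square$
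\medskip

Let $G_t$ be the quotient of $A_t$ by the image of $A_\infty^{\rm even}$, and put $T(t)=\dim B_t^{\rm even}/V_t$. The Gysin sequence embeds $A_t/uA_t$ in $B_t$, and Lemma 2.2 gives
\begin{equation}\label{gen}
G_t/uG_t=(A_t/uA_t)/V_t\ \subset\ B_t/V_t .
\end{equation}

{\bf Lemma 4.2.} {\it If $pt$ is regular, then $T(pt)\ge T(t)$. If equality holds, then $G_{pt}$ is a free $\F_p[u]$-module.}

\medskip
{\bf Proof.} The pair $(X_t,X_0)$ has Euler characteristic zero, so $T(t)=\frac12\dim B_t-\dim V_t$. The finitely generated module $A_{pt}$ has rank $\dim B_t$ by Lemma 4.1. If it has $q$ cyclic torsion summands, the Gysin sequence gives $\dim B_{pt}=\dim B_t+2q$. By \eqref{gen}, the minimal number of generators of $G_{pt}$ is
$$\dim B_t+q-\dim V_{pt}=\tfrac12\dim B_t+T(pt).$$
By Lemma 4.1, its rank is at least
$$\dim B_t-\dim V_t=\tfrac12\dim B_t+T(t).$$
The rank is at most the number of generators, with equality only for a free module. \hfill$\square$

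\medskip
{\bf Proposition 4.3.} {\it Relation {\rm(A)} holds.}

\medskip
{\bf Proof.} By Proposition 2.3, $T$ is bounded, so it attains its maximum on some open interval $I$ of regular values. By Lemma 4.2, $G_s$ is free for every regular $s\in p^mI$ with $m\ge1$.

Every interval of length $p\min_\nu L(c_\nu)$ contains at most $r$ lengths of iterates whose multiplicity is divisible by $p$. For large $m$ we can therefore choose a $p$-free interval $[s_1,s_2]\subset p^mI$ with regular endpoints and length comparable to $p$, with constants independent of $p$ and $m$.

Consider a critical level in this interval, with regular values $s<s'$ just below and above it. The odd part of $A_{s'}$ equals that of $G_{s'}$, so it is torsion-free. Hence the odd part of the torsion module $H^*_{S^1}(X_{s'},X_s;\F_p)$ maps to zero in $A_{s'}$. For even $j$ this gives
$$H^{j+1}_{S^1}(X_{s'},X_s;\F_p)\cong{\rm coker}(A^j_{s'}\to A^j_s)={\rm coker}(G^j_{s'}\to G^j_s).$$
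The map $G_{s'}\to G_s$ is injective, because $G_{s'}$ is free and the map is an isomorphism after inverting $u$. Summing over the critical levels and using Proposition 2.1, we obtain for even $j$
\begin{equation}\label{count}
\#\{\text{good iterates of index $j+1$ with length in }(s_1,s_2)\}=\dim G^j_{s_1}-\dim G^j_{s_2}.
\end{equation}
Here $\dim G_s^j$ is the number of free generators of even degree at most $j$. By \eqref{gen} and Proposition 2.3, these generators have degrees within $C$ of the numbers $\rho s$, $\rho\in\mathcal R$.

Put $C'=C+n+1$. Take $m$ so large that the intervals $[\rho s_1-C',\rho s_2+C']$, $\rho\in\mathcal R$, are disjoint. For $\rho s_1+C'<j<\rho s_2-C'$, the right side of \eqref{count} is then independent of the even integer $j$. By \eqref{dev}, the left side equals $M^\rho_{j+1}$, where $M^\rho$ counts only the good iterates of those $c_\nu$ with $\mu_\nu/L(c_\nu)=\rho$.

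Since $C$ does not depend on $p$, letting $p\to\infty$ shows that $M^\rho$ is constant on the odd integers of arbitrarily long intervals. Given odd $j,j'\ge n$, apply Lemma 3.1 with $J\ge\max\{j,j'\}$, and choose $N$ with $[2N,2N+J]$ inside such an interval. Since $h_j=h_{j'}=0$,
$$M_j^\rho=M^\rho_{2N+j}=M^\rho_{2N+j'}=M^\rho_{j'} .$$
Summing over $\rho$ proves (A). \hfill$\square$

\medskip
{\bf Proposition 4.4.} {\it Relation {\rm(B)} holds.}

\medskip
{\bf Proof.} A shortest closed geodesic of index one is prime, and there is no closed geodesic of index zero. So $H^1(X_t,X_0;\Z)$ is free and nonzero for $t$ slightly above its length. Choose such values $t_1<t_2$, with no critical value in $[t_1,t_2]$, so that $\rho t_2<\rho't_1$ whenever $\rho<\rho'$ in $\mathcal R$, and so that $pt_1$ and $pt_2$ are regular for every prime $p$. Put $s_i=pt_i$ and $R=\Z_{(p)}$. The interval $[s_1,s_2]$ is $p$-free.

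For $s\in\{s_1,s_2\}$, call a class of odd degree in $H^*_{S^1}(X_s,X_0;R)$ {\it persistent} if its reduction modulo $p$ is not $u$-torsion.

\smallskip
{\it Step 1. Persistent classes exist.} The fixed set of $\Z_p$ in $X_s$ is $X_{s/p}$, and $H^0(X_{s/p},X_0;R)=0$. So a primitive class in $H^1(X_{s/p},X_0;R)$ lifts to the equivariant cohomology of the fixed set. The reduction of this lift is a nonzero element of $B_{s/p}[u]$. By Lemma 4.1, its product with a power of $u$ extends to $X_s$, and the extension is persistent.

Let $d(s)$ be the least degree of a persistent class. The kernel of $A_{s_2}\to A_{s_1}$ is torsion, so $d(s_1)\le d(s_2)$.

\smallskip
{\it Step 2. We have $|d(s)-\rho s|\le C+1$ for some $\rho\in\mathcal R$.} Suppose not. Let $\alpha$ be persistent of degree $d=d(s)$, with image $\bar\alpha\in H^d(X_s,X_0;R)$. By Proposition 2.3(i) and Lemma 2.2, every class in $B_s^{d-1}$ is the reduction of an integral class. Hence $H^d(X_s,X_0;R)$ is torsion-free.

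If $\bar\alpha\ne0$, then rationally $\bar\alpha$ is the restriction of an odd class $g$ on $(\Lm,X_0)$. By Proposition 2.3(ii), the degree $d$ lies below the range in which restriction vanishes, and by our assumption restriction is then injective in degree $d-1$. Since $\Delta g\ne0$, we get $\Delta\bar\alpha\ne0$. This is impossible, because $\bar\alpha$ has an equivariant lift.

So $\bar\alpha=0$, and the Gysin sequence gives $\alpha=u\alpha'$. Then $\alpha'$ is persistent of smaller degree, a contradiction.

\smallskip
{\it Step 3. We have $Q_j\ge1$ for all odd $j$ with $d(s_1)\le j<d(s_2)$.} Multiplying by a power of $u$ gives a persistent class of degree $j$ on $X_{s_1}$. Suppose that $Q_j=0$. At each critical level in $[s_1,s_2]$, the connecting map from degree $j$ over $R$ has a free target and vanishes rationally, by Proposition 2.1. So it vanishes. The class therefore extends to $X_{s_2}$, and the extension is persistent. This contradicts $j<d(s_2)$.

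\smallskip
For large $p$, Step 2, the inequality $d(s_1)\le d(s_2)$ and the choice of $t_1,t_2$ give
$$d(s_2)-d(s_1)\ge p(t_2-t_1)\min\mathcal R-2C-2 .$$
The right side tends to infinity with $p$, so Step 3 proves (B). \hfill$\square$

\section{Proof of Theorem 1.1}

We may assume that there are finitely many prime closed geodesics, so that Sections 2--4 apply. Take a large $N$ as in Lemma 3.1, with $J=n$ and $\varepsilon$ small. Let $a$ be the number of alternating $c_\nu$. Let $h^e_\pm$ and $h^o_\pm$ be the sums of $h_{\pm j}$ over even and over odd $j>0$, respectively. Then
\begin{equation}\label{r}
r=h_0+h_+^e+h_-^e+h_+^o+h_-^o+a .
\end{equation}
Let $B$ be the common value in (A). By \eqref{jump},
\begin{equation}\label{sym}
M_j+h_j=B=M_j+h_{-j}\quad\text{for odd $j\le n$},\qquad\text{hence}\quad h_+^o=h_-^o .
\end{equation}

{\bf Lemma 5.1.} {\it We have}
\begin{align}
r&=\tfrac{n+3}2+Q_{2N-1}+3h^o_++h^e_-+a,\label{one}\\
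r&\ge n+1+4h_+^o+a-B.\label{two}
\end{align}

{\bf Proof.} Put $\gamma_\nu=(-1)^{i(c_\nu)}$, multiplied by $\frac12$ if $c_\nu$ is alternating. The mean index identity \cite[Theorem 3.1]{Rad1} states that $\sum_\nu\gamma_\nu/\mu_\nu=\frac{n+1}{2(n-1)}$. The sum $\sum_\nu k_\nu\gamma_\nu$ is an integer, so for small $\varepsilon$ it equals $N+\frac{2N}{n-1}$. By Lemma 3.1(ii) and \eqref{betti},
$$\sum_{j\le2N}(-1)^jM_j=N+\frac{2N}{n-1}-h_+^e+h_+^o,\qquad
\sum_{j\le2N}(-1)^jb_j=N+\frac{2N}{n-1}-\frac{n-1}2 .$$
The difference of these sums is $Q_{2N}$. Also $h_0=M_{2N}=2+Q_{2N}+Q_{2N-1}$. Therefore
$$h_0+h_+^e=\tfrac{n+3}2+h_+^o+Q_{2N-1},$$
and \eqref{one} follows from \eqref{r} and \eqref{sym}.

Next, \eqref{morse} and \eqref{jump} give
$$\sum_{j=1}^{n-1}(-1)^jM_{2N-j}=1+Q_{n-1}+h_-^e-h_-^o .$$
By \eqref{morse} and \eqref{betti}, the same sum equals $\frac{n+1}2-Q_{2N-1}+Q_{2N-n}$. Solving for $h^e_-$ and substituting in \eqref{one}, we obtain
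$$r=n+1+4h_+^o+a-Q_{n-1}+Q_{2N-n}.$$
Since $Q_{n-1}\le M_n=B$ and $Q_{2N-n}\ge0$, this proves \eqref{two}. \hfill$\square$
\medskip

{\bf Proof of Theorem 1.1.} Suppose first that no closed geodesic has index one. Then $B=h_1\le h_+^o$ by \eqref{sym}, and \eqref{two} gives $r\ge n+1$, as in \cite{DLW}.

Now suppose that some closed geodesic has index one. The integers $N$ of Lemma 3.1 have bounded gaps, so by (B) we may choose $N$ with $Q_{2N-1}\ge1$. If $h_+^o\ge1$ or $a\ge2$, then \eqref{one} gives $r\ge\frac{n+9}2$.

It remains to consider $h_+^o=h_-^o=0$ and $a\le1$. Then every prime closed geodesic of odd index is alternating, so there is exactly one, and $a=1$. Its odd iterates take every large odd index exactly $B$ times. By Lemma 3.2, $B=1$, and \eqref{two} gives $r\ge n+1$. \hfill$\square$

\section{Proof of Theorem 1.2}

Both constructions use the formal geodesic $Z(k)=k(n-1)$. Its good iterates contribute exactly $z_j$ to $M_j$. By \eqref{betti}, the other members must contribute numbers $m_j$ with
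\begin{equation}\label{red}
m_j=e_j+Q_j+Q_{j-1},\qquad Q_j\ge0 .
\end{equation}
We also use the fact that $\fl x+\fl y=x+y-1$ when $x,y\notin\Z$ and $x+y\in\Z$.

\medskip
{\bf Proof of (i).} Choose an even integer $b\ge n+10$. Put $b'=b-1$ if $n$ is odd and $b'=b+1$ if $n$ is even. Choose positive irrational numbers with
$$\frac1{\th_1}+\frac1{\th_2}=b,\qquad \frac1{\th_3}+\frac1{\th_4}=b'.$$
The family consists of $Z$ and
\begin{align*}
i_\nu(k)&=2\fl{2k\th_\nu}-2\fl{k\th_\nu}=2\fl{k\th_\nu+\tfrac12},&&\nu=1,2,\\
i_\nu(k)&=2\fl{k\th_\nu}+1,&&\nu=3,4 .
\end{align*}
These have the form \eqref{it} with $\lambda=0$, and with rotation numbers $(2\th_\nu,-\th_\nu)$ and $\th_\nu$, respectively. They satisfy \eqref{bott}, all their iterates are good, and the $k$-th iterate has length $k\th_\nu$.

The iterates of index $j$ come from the first pair if $j$ is even and from the second pair if $j$ is odd. They are exactly the iterates of that pair with length in $(\frac{j-1}2,\frac{j+1}2)$. For $j\ge0$, the first pair has $(j+\frac12)b-1$ iterates of length less than $j+\frac12$, and the second has $(j+1)b'-1$ iterates of length less than $j+1$. Hence
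$$m_0=\tfrac b2-1,\qquad m_1=b'-1,\qquad m_{2j}=b,\qquad m_{2j+1}=b'\quad(j\ge1).$$
In particular some member has index zero. Solving \eqref{red} gives $Q_0=\frac b2-1$ and, for $j\ge1$,
\begin{align*}
Q_{2j-1}&=\tfrac b2-\min\{j,\tfrac{n+1}2\},&Q_{2j}&=\tfrac b2+\min\{j,\tfrac{n-1}2\}&&(n\text{ odd}),\\
Q_{2j-1}&=\tfrac b2+\min\{j,\tfrac n2\},&Q_{2j}&=\tfrac b2-\min\{j,\tfrac n2\}&&(n\text{ even}).
\end{align*}
Thus $1\le Q_j<b-4$ for all $j$. The family is admissible, and for odd $n$ it satisfies (A) and (B).

To define the complex, consider only the iterates of the two pairs. For $1\le l\le Q_j$, let the differential send the $(Q_j+1-l)$-th longest iterate of index $j+1$ to the $l$-th shortest iterate of index $j$. Let it vanish on all other generators, including those of $Z$. By \eqref{red}, no iterate is both a source and a target, and the homology has ranks $e_j+z_j=b_j$.

An open interval of length $s$ in $(0,\infty)$ contains at least $s(b-1)-2$ lengths of either pair. So the target above has length at most $\max\{0,\frac{j-1}2\}+\frac{l+1}{b-1}$, and the source has length at least $\frac j2+1-\frac{Q_j+2-l}{b-1}$. The difference is at least $1-\frac{Q_j+3}{b-1}>0$, and it is at most $\frac32$. Hence the differential lowers length and every finite bar has length at most $\frac32$. \hfill$\square$

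\medskip
{\bf Remark 6.1.} The numbers $e_j$ are the ranks of the positive equivariant symplectic homology of a ball in $\R^{2n}$. So the four sequences $i_1,\dots,i_4$ satisfy the Morse inequalities for closed characteristics on a star-shaped hypersurface. In that problem the same methods cannot give more than four orbits, whatever the dimension.

\medskip
{\bf Proof of (ii).} Put $B=\frac{n+1}2$ and $b=B+1$. We construct $B+1$ formal geodesics which together take every positive even index $b$ times, and two whose good iterates take every positive odd index $B$ times.

\smallskip
{\it Even indices.} Choose an irrational $\varepsilon\in(0,1)$, and put $\eta=(1-\varepsilon)/b$ and $\phi=\eta/\varepsilon$. Define
\begin{align*}
x(k)&=2\fl{k\varepsilon}+2\fl{k\eta}+2,\\
g_j(l)&=2l+2\fl{(j+1)l\phi}-2\fl{jl\phi},\qquad 1\le j\le B .
\end{align*}
These are formal geodesics of positive even index, and all their iterates are good.

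List the numbers $k\varepsilon$, $k\ge1$, together with $B$ copies of each positive integer $l$, in increasing order. Give the entry in position $\pi$ the value $2\ce{\pi/b}$. Every positive even integer then occurs exactly $b$ times. We show that these values are the ones taken by $x$ and the $g_j$.

The entry $k\varepsilon$ has position $k+B\fl{k\varepsilon}$. Since $k-\fl{k\varepsilon}=\ce{bk\eta}$, its value is $2\fl{k\varepsilon}+2\ce{k\eta}=x(k)$.

Since $1/\varepsilon=1+b\phi$, the copies of $l$ have positions $b(l-1)+\fl{bl\phi}+j+1$, $1\le j\le B$. Their values are $2l+2\fl{l\phi+j/b}$. Each of these, and each $g_j(l)$, equals $2l+2\fl{l\phi}$ or exceeds it by $2$. By Hermite's identity for the first collection and telescoping for the second, both have the sum $2Bl+2\fl{bl\phi}-2\fl{l\phi}$. So the two collections agree with multiplicities.

\smallskip
{\it Odd indices.} Choose positive irrational numbers with $1/\th_1+1/\th_2=2B$, and an irrational $\delta$ with $0<2\delta<\min\{\th_1,\th_2,\frac12\}$. For $\nu=1,2$ define
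$$y_\nu(k)=\bigl(2\fl{k\th_\nu}+1\bigr)+\bigl(k+2\fl{k(\delta-\tfrac12)}+1\bigr)-\bigl(2\fl{2k\delta}-2\fl{k\delta}\bigr).$$
This has the form \eqref{it} with $d=4$. In \eqref{bott}, the second bracket contributes the indicator function of $\|s-\frac12\|<\delta$. The third subtracts that of $\delta<\|s\|<2\delta$, where the first bracket contributes at least $1$. So $y_\nu$ is a formal geodesic.

For odd $k$ the last two brackets both equal $2\fl{k\delta+\frac12}$, so $y_\nu(k)=2\fl{k\th_\nu}+1$. For even $k$ the number $y_\nu(k)$ is even. Hence the good iterates are the odd ones, and the number of them with index less than $2j$ is
$$\Bigl\lfloor\frac j{2\th_1}+\frac12\Bigr\rfloor+\Bigl\lfloor\frac j{2\th_2}+\frac12\Bigr\rfloor=jB .$$

\smallskip
The family $Z,x,g_1,\dots,g_B,y_1,y_2$ has $B+4=\frac{n+9}2$ members, all of positive index. It has $m_0=0$, and $m_{2j-1}=B$, $m_{2j}=B+1$ for $j\ge1$. Solving \eqref{red} gives
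$$Q_{2j}=\min\{j,\tfrac{n-1}2\},\qquad Q_{2j+1}=B-Q_{2j}\ge1\qquad(j\ge0).$$
So the family is admissible and satisfies (A) and (B). \hfill$\square$

\end{document}
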